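\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introcor}[intro]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Nonnegative Curvature on Clifford Bundles over Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheeger and Gromoll asked which vector bundles over a sphere admit a complete metric of nonnegative sectional curvature. We answer this question for the Clifford bundles, i.e., the orthogonal complements of Hurwitz--Radon families: all of them do. Hence, whenever $S^n$ has $k$ pointwise independent vector fields, there is a splitting $TS^n\cong\eta\oplus\RR^k$ with $\eta$ nonnegatively curved. For $k\geq4$ and $n>15$, these bundles are neither trivial nor homogeneous. The proof has two parts:
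\begin{itemize}
\item[$-$] Over a positively curved base, nonnegative curvature of a (Cheeger deformed) connection metric on the sphere bundle passes to the vector bundle. No strict inequality is required on the sphere bundle.
\item[$-$] The sphere bundle of a Clifford bundle carries such a metric. Its geodesics are projections of exponential curves of $\Spin(m+2,2)$, and the sign of its curvature is read off from the Jacobi fields at complex times.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
By the soul theorem, each complete open manifold with $\sec\geq0$ is diffeomorphic to a vector bundle over a closed manifold with $\sec\geq0$. Cheeger and Gromoll \cite{CG} raised the converse problem, in particular for bundles over spheres. Obstructions are known if the base has infinite fundamental group \cite{OW,BK}. Over spheres, the difficulty is a shortage of constructions. Homogeneous bundles admit $\sec\geq0$ by O'Neill's formula. Rigas \cite{Rigas} showed that each bundle over a sphere admits $\sec\geq0$ after adding a trivial bundle of large rank; see \cite{GAZ} for other bases. Grove and Ziller \cite{GZ} settled the problem over $S^4$ and $S^5$, and for many bundles over $S^7$. For recent progress over $\CC P^3$, see \cite{Shen}. The stable results say nothing about a stably trivial bundle such as a summand of $TS^n$. Among these summands, homogeneous geometry provides $TS^n$ itself and the horizontal bundles of the Hopf fibrations, which in high dimensions have corank at most $3$. In this paper, we obtain summands of each corank that topology allows.

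Let $1\leq m<l$ and $l\geq3$.
\begin{itemize}
\item A \textbf{Hurwitz--Radon family} consists of real $l\times l$ matrices $E_1,\dots,E_m$ with $E_i^TE_j+E_j^TE_i=2\delta_{ij}\cdot1$.
\item The corresponding \textbf{Clifford bundle} is the vector bundle of rank $l-m$
\[
\eta:=\{(u,v)\in S^{l-1}\times\RR^l\:|\:v\perp E_1u,\dots,E_mu\}\longrightarrow S^{l-1}.
\]
\end{itemize}
Replacing $E_i$ by $E_1^TE_i$, one sees that $\eta\oplus\RR^{m-1}\cong TS^{l-1}$. We prove the following, cf.\ Sect.\ \ref{syn}.

\begin{intro}\label{A}
The total space of each Clifford bundle admits a complete metric with $\sec\geq0$.
\end{intro}

\noindent
Hurwitz--Radon families realize the maximal number of independent vector fields on each sphere \cite{Adams}. This has the following consequence.

\begin{introcor}\label{B}
Assume that $S^n$ admits $k<n$ pointwise independent vector fields. Then $TS^n\cong\eta\oplus\RR^k$ holds for a bundle $\eta$ that admits a complete metric with $\sec\geq0$. If $k\geq4$ and $n>15$, then $\eta$ is not isomorphic to a homogeneous vector bundle; in particular, it is not trivial.
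\end{introcor}

\noindent
For instance, we obtain bundles of rank $16$ over $S^{23}$ and of rank $22$ over $S^{31}$, and the corank $k$ is unbounded. To our knowledge, none of the bundles in the last sentence of Corollary \ref{B} was known to admit $\sec\geq0$. The question of Cheeger and Gromoll for arbitrary bundles over spheres remains open.

Theorem \ref{A} rests on a general principle, cf.\ Theorem \ref{transfer}. The notions used are recalled in Sect.\ \ref{prelim}.

\begin{intro}\label{C}
Let $\xi$ be a Euclidean vector bundle with metric connection over a closed manifold with $\sec>0$. Let a compact (possibly trivial) Lie group $K$ act on $\xi$, preserving all these data. If the Cheeger deformation along $K$ of the connection metric on the unit sphere bundle has $\sec\geq0$, then $\xi$ admits a complete $K$-invariant metric with $\sec\geq0$.
\end{intro}

\noindent
The opposite passage, from a vector bundle to its sphere bundle, is due to Guijarro and Walschap \cite{GW}. The closest earlier results in our direction are those of Strake and Walschap \cite{SW} and of Tapp \cite{Tapp}. They give necessary conditions for $\sec\geq0$ on a vector bundle, and show that strengthened forms of them suffice for $\sec\geq 0$ on the vector bundle or $\sec>0$ on the sphere bundle. In Theorem \ref{C}, the sphere bundle may have arbitrarily many planes of zero curvature. The missing room is gained from the symmetry between the foot point and the vertical part of a plane.

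The sphere bundle of $\eta$ is a focal manifold of an isoparametric family of Ferus, Karcher and M\"unzner \cite{FKM}, called a Clifford--Stiefel manifold in \cite{PT}. Its induced Euclidean metric has some negative curvature in general \cite{QTY}. For Theorem \ref{C}, we need $\sec\geq0$ for one particular metric, which submerses onto $S^{l-1}$. This metric is given by the Casimir function of $\mathfrak{so}(m+2,2)$, the conformal algebra of a spin factor; for Stiefel manifolds of Jordan algebra representations, see \cite{Clerc}. We deduce the sign of the curvature from a Pick function of Jacobi fields. This idea is due to Lempert and Sz\H{o}ke \cite{LS}, and it was combined with reduction by compact groups in \cite{Aguilar}. Our group is not compact, so an indefinite term has to be controlled; this is done in Lemma \ref{convex} and Proposition \ref{positive}.

\medskip\noindent
The material is arranged as follows:
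\begin{itemize}
\item Sect.\ \ref{prelim} contains the notations and the curvature formulas.
\item In Sect.\ \ref{ext}, we prove Theorem \ref{C} $\equiv$ Theorem \ref{transfer}.
\item In Sect.\ \ref{sphere}, we verify its hypothesis for the Clifford bundles.
\item In Sect.\ \ref{syn}, we deduce Theorem \ref{A} and Corollary \ref{B}, and extend them to projective spaces.
\end{itemize}

\section{Preliminaries}\label{prelim}
In this section, we provide the formulas needed in the main text. The routine computations are collected in the appendix.

\subsection{Conventions}
Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and $\kappa(a,b):=\la R(a,b)b,a\ra$ is the unnormalized sectional curvature. We set $|V\wedge W|^2=|V|^2|W|^2-\la V,W\ra^2$. Then $|\la AW,V\ra|\leq\|A\|\,|V\wedge W|$ holds for each skew-symmetric $A$. Bilinear forms are extended bilinearly to complexifications. The letters $c,C$ denote positive constants that depend only on the geometric data; their values may change from line to line.

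\subsection{Cheeger Deformations}
Let $K$ be a compact Lie group with a bi-invariant metric, acting isometrically on $(N,g)$. For $Z\in\mk$, let $Z^*$ be the Killing field on $N$, and set $Z^\flat:=g(Z^*,\cdot)$. For $a\in TN$, define $\mu a\in\mk$ by $\la\mu a,Z\ra=Z^\flat(a)$.

The \textbf{Cheeger deformation} $g_K$ is the metric for which $N\times K\ni(n,k)\mapsto k^{-1}n\in N$ is a Riemannian submersion \cite{Cheeger}. It is $K$-invariant, and it is complete if $g$ is complete. For an orthonormal basis $\{Z_i\}$ of $\mk$, its dual metric is
\begin{equation}\label{dual}
\textstyle g_K^*(q,q)=g^*(q,q)+\sum_iq(Z_i^*)^2.
\end{equation}
The following statement is a form of M\"uter's formula \cite{Mueter}.

\begin{lemma}\label{mueter}
The metric $g_K$ has $\sec\geq0$ iff for all $a,b$ in a common tangent space, we have
\[
F^N(a,b):=\kappa(a,b)+\tfrac14\big|[\mu a,\mu b]\big|^2+3\max_{Z\in\mk}\Big(\dd Z^\flat(a,b)+\la Z,[\mu a,\mu b]\ra-|Z^*|^2-|Z|^2\Big)\geq0.
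\]
Moreover, $F^N(\cdot,b)$ is a quadratic form for each $b$.
\end{lemma}
\begin{proof}
See Appendix \ref{app1}.
\end{proof}

\subsection{Connection Metrics}\label{conn}
Let $\xi\to\Sigma$ be a Euclidean vector bundle over a closed Riemannian manifold, with metric connection $\nabla$ and curvature $R$. The connection splits a tangent vector at $p\in\xi$ as $a=(X,V)$, with $X$ tangent to $\Sigma$ and $V$ in the fibre. The \textbf{connection metric} on $\xi$ is $|a|^2=|X|^2+|V|^2$. It is complete, and its restriction to the unit sphere bundle $S(\xi)$ is called the connection metric of $S(\xi)$.

Let $K$ act on $\xi$ by linear bundle isometries that preserve $\nabla$ and cover isometries of $\Sigma$. Then $Z^*(p)=(Z_\Sigma,Z^\nabla p)$, for a Killing field $Z_\Sigma$ and a skew-symmetric endomorphism field $Z^\nabla$. We define $S_V$ by $\la S_VX,Y\ra=\la R(X,Y)p,V\ra$. For $a=(X,V)$ and $b=(Y,W)$ at $p$, we set
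\begin{align*}
\Phi_0&:=\kappa_\Sigma(X,Y)+\la(\nabla_YR)(X,Y)p,V\ra-\la(\nabla_XR)(X,Y)p,W\ra\\
&\qquad+\tfrac14|S_WX-S_VY|^2+\la[S_W,S_V]X,Y\ra+\tfrac14\big|[\mu a,\mu b]\big|^2,\\
\ell(Z)&:=\dd Z_\Sigma^\flat(X,Y)+\la(\nabla_XZ^\nabla)p,W\ra-\la(\nabla_YZ^\nabla)p,V\ra+\la Z,[\mu a,\mu b]\ra,\\
\Phi(Z)&:=\Phi_0+3\ell(Z)-3|Z_\Sigma|^2-3|Z|^2.
\end{align*}
The strictly concave function $\Phi$ attains its maximum at a unique $Z_0\in\mk$, and we define
\[
Q:=\Phi(Z_0)\geq\Phi_0\qquad\text{as well as}\qquad T:=\tfrac12R(X,Y)-Z_0^\nabla.
\]
Two properties can be read off from these formulas:
\begin{itemize}
\item[(P1)] $Q$ and $T$ depend on $p,V,W$ only through the bivectors $p\wedge V$ and $p\wedge W$.
\item[(P2)] $T$ is skew-symmetric, and it is alternating and bilinear in $(a,b)$. A linear substitution of $(a,b)$ multiplies $Q$ by the square of its determinant.
\end{itemize}

\begin{lemma}\label{formula}
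The expression $F:=F^\xi(a,b)$ from Lemma \ref{mueter} is given by
\begin{equation}\label{F}
F=Q+\max_{Z\in\mk}\Big(-3|Z_\Sigma|^2-3|Z|^2-3|Tp-Z^\nabla p|^2+6\la TW-Z^\nabla W,V\ra\Big).
\end{equation}
Moreover, the Hessian of $p\mapsto\frac12|p|^2$ is $(a,b)\mapsto\la V,W\ra$.
\end{lemma}
\begin{proof}
See Appendix \ref{app2}.
\end{proof}

\noindent
Let now $K$ act trivially on $\RR^j$, and let $N\subseteq\xi\times\RR^j$ be an invariant hypersurface with second fundamental form $\mathrm{II}$. The Killing fields are tangent to $N$, so that the Gauss equation gives
\begin{equation}\label{gauss}
F^N(a,b)=F+\mathrm{II}(a,a)\,\mathrm{II}(b,b)-\mathrm{II}(a,b)^2,
\end{equation}
with $F$ evaluated on the $\xi$-components of $a$ and $b$. In particular, $F^{S(\xi)}=F+|V\wedge W|^2$.

\subsection{Clifford Bundles}\label{cliff}
We equip $S^{l-1}$ with the round metric, and $\eta\subseteq S^{l-1}\times\RR^l$ with the orthogonal projection of the flat connection. On $\VV:=\RR^l\oplus\RR^l$, we define
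\[
P_0(u,v):=(u,-v)\qquad\text{and}\qquad P_i(u,v):=(E_i^Tv,E_iu)\quad\text{for}\quad1\leq i\leq m.
\]
These are pairwise anticommuting symmetric involutions, and $S(\eta)$ equals
\begin{equation}\label{M}
M:=\{x\in\VV\:|\:|x|^2=2\ \text{ and }\ \la P_ix,x\ra=0\ \text{ for }\ 0\leq i\leq m\}.
\end{equation}
The vectors $x,P_0x,\dots,P_mx$ form an orthogonal basis of the normal space at $x\in M$.

Let $K$ be the connected compact group whose Lie algebra is spanned by the $P_iP_j$ with $1\leq i<j\leq m$. We declare the elements $P_iP_j/\sqrt2$ to be orthonormal. The group $K$ acts orthogonally on both summands of $\VV$, and it normalizes the span of $P_1,\dots,P_m$. Hence, it acts on $\eta$ as required in Sect.\ \ref{conn}.

\begin{lemma}\label{ident}
Let $g$ be the connection metric of $S(\eta)=M$, and identify $T^*_xM$ with $T_xM$ via the Euclidean product of $\VV$. Then
\begin{equation}\label{cometric}
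\textstyle g_K^*(q,q)=|q|^2+\frac12\sum_{0\leq i<j\leq m}\la P_iP_jx,q\ra^2.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app3}.
\end{proof}

\section{From Sphere Bundles to Vector Bundles}\label{ext}
In this section, we work in the situation of Sect.\ \ref{conn}, and prove the following statement.

\begin{theorem}\label{transfer}
Assume that $\Sigma$ has $\sec>0$, and that the Cheeger deformation of $S(\xi)$ has $\sec\geq0$. Then $\xi$ admits a complete $K$-invariant metric with $\sec\geq0$. So does the sphere bundle of $\xi\oplus\RR^j$ for each $j\geq1$.
\end{theorem}

\noindent
These assumptions are in force for the rest of this section.

\subsection{The Key Estimate}
Let $e\in S(\xi)$, and let $a=(X,V)$, $b=(Y,W)$ be tangent vectors at $e$ with $V,W\perp e$. We set
\[
\sigma:=|V\wedge W|\qquad\text{and}\qquad t:=|\la TW,V\ra|/\sigma,
\]
with $t:=0$ if $\sigma=0$.

\begin{lemma}\label{key}
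There exist $c,C>0$, independent of $e,a,b$, with $Q\geq c\,(|Te|^2+t^2)-C\sigma^2$.
\end{lemma}
\begin{proof}
Since $\|Z^\nabla\|\leq C|Z|$ holds, we have
\[
6|\la Z^\nabla W,V\ra|\leq\tfrac32|Z|^2+C\sigma^2\qquad\text{and}\qquad\tfrac32|Z|^2+3|Te-Z^\nabla e|^2\geq c|Te|^2.
\]
By assumption, $F+\sigma^2\geq0$. Hence, \eqref{F} provides $C_0>0$ with
\begin{equation}\label{upper}
0\leq F+\sigma^2\leq\tilde Q-c|Te|^2\qquad\text{for}\qquad\tilde Q:=Q+6t\sigma+C_0\sigma^2.
\end{equation}
It suffices to prove that
\begin{equation}\label{goal}
t^2\leq C(\tilde Q+\sigma^2).
\end{equation}
In fact, \eqref{upper} and \eqref{goal} yield $|Te|^2+t^2\leq C_1(Q+6t\sigma)+C_2\sigma^2$ for certain $C_1,C_2>0$, and the claim follows from $6C_1t\sigma\leq\frac12t^2+18C_1^2\sigma^2$.

If $\sigma=0$, then \eqref{goal} is clear from \eqref{upper}. Otherwise, $a$ and $b$ are independent, and by (P2) we may pass to any basis of their span. We thus can assume that $a,b$ are orthonormal, with $V\perp W$ and $|V|\leq|W|$. Then $X\perp Y$ and $t\leq C$ hold. Let $\epsilon>0$ be a small constant.
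\begin{itemize}
\item[$\triangleright$] Assume $|W|\leq\epsilon$. Then $\tilde Q\geq Q\geq\Phi_0\geq\kappa_\Sigma(X,Y)-C\epsilon$ and $|X\wedge Y|\geq1-\epsilon^2$ hold. Since $\Sigma$ has $\sec>0$, we can fix $\epsilon$ so small that $\tilde Q\geq c$. This shows \eqref{goal}.

\item[$\triangleright$] Assume $|W|>\epsilon$, hence $|V|\leq\sigma/\epsilon$. Let $Q',T',F'$ be the quantities that correspond to the pair $a':=(X,0)$ and $b$. By (P2), we have
\begin{equation}\label{TT}
\|T-T'\|\leq C|V|\leq C\sigma.
\end{equation}
The quadratic form $F^{S(\xi)}(\cdot,b)$ is nonnegative and has bounded coefficients. Therefore,
\[
F'\leq2F^{S(\xi)}(a,b)+2F^{S(\xi)}\big((0,V),b\big)\leq2\tilde Q+C\sigma^2,
\]
where we have used \eqref{upper}. Taking $Z=0$ in \eqref{F}, we get $F'\geq Q'-3|T'e|^2$. Together with \eqref{upper} and \eqref{TT}, this gives
\[
Q'\leq C(\tilde Q+\sigma^2).
\]
We now move the foot point. For $\hat e:=W/|W|$, we have $e\wedge W=\hat e\wedge(-|W|e)$. By (P1), the vectors $(X,0)$ and $(Y,-|W|e)$ at $\hat e$ thus have the same quantities $Q'$ and $T'$. Applying \eqref{upper} to them, we obtain $c|T'\hat e|^2\leq Q'$. Finally, $t\leq|T\hat e|\leq|T'\hat e|+C\sigma$ holds by \eqref{TT}, which shows \eqref{goal}.\qedhere
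\end{itemize}
\end{proof}

\begin{corollary}\label{small}
There exists $\rho>0$ such that $F\geq-\rho^{-2}|V\wedge W|^2$ holds for all $p\in\xi$ with $|p|\leq\rho$, and all tangent vectors $(X,V)$, $(Y,W)$ at $p$.
\end{corollary}
\begin{proof}
By continuity, we can assume that $p=re$ with $|e|=1$ and $0<r\leq1$. Write $V=V_1+ve$ and $W=W_1+we$ with $V_1,W_1\perp e$, and set $U:=vW_1-wV_1$. Then
\[
|V\wedge W|^2=|V_1\wedge W_1|^2+|U|^2\qquad\text{and}\qquad\la TW,V\ra=\la TW_1,V_1\ra-\la Te,U\ra.
\]
By (P1), $Q$ and $T$ coincide with the quantities of the vectors $(X,rV_1)$, $(Y,rW_1)$ at $e$. Let $t$ be the number that belongs to these vectors, and set $s^2:=|Te|^2+t^2$. Then $|\la TW,V\ra|\leq s\,|V\wedge W|$ holds. We take $Z=0$ in \eqref{F} and apply Lemma \ref{key}, to obtain
\[
F\geq(c-3r^2)s^2-6s\,|V\wedge W|-C|V\wedge W|^2.
\]
For $3r^2\leq c/2$, the right side is at least $-(18/c+C)\,|V\wedge W|^2$. Hence, each sufficiently small $\rho$ has the desired property.
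\end{proof}

\subsection{The Construction}
\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\rho$ be as in Corollary \ref{small}. We set $\lambda:=2\rho/\pi$ and $f(r):=-\lambda\log\cos(r/\lambda)$, and consider
\[
N:=\{(p,f(|p|))\:|\:p\in\xi,\ |p|<\rho\}\subseteq\xi\times\RR.
\]
Since $f$ is even and tends to $\infty$ at $\rho$, this is a closed smooth hypersurface, hence complete. It is $K$-equivariantly diffeomorphic to $\xi$. By Lemma \ref{formula}, its second fundamental form depends only on the components $V,W$. As a bilinear form in these, its eigenvalues at radius $r$ are
\[
\frac{f''}{\sqrt{1+f'^2}}=\frac1{\lambda\cos(r/\lambda)}\geq\frac1\rho\qquad\text{and}\qquad\frac{f'}{r\sqrt{1+f'^2}}=\frac{\sin(r/\lambda)}r\geq\frac1\rho.
\]
Then \eqref{gauss} and Corollary \ref{small} yield $F^N\geq F+\rho^{-2}|V\wedge W|^2\geq0$. Hence, the Cheeger deformation of $N$ has $\sec\geq0$ by Lemma \ref{mueter}. The same inequality holds for the hypersurface $\{(p,h)\in\xi\times\RR^j\:|\:|p|^2+|h|^2=\rho^2\}$, which proves the second statement.
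\end{proof}

\section{The Sphere Bundle}\label{sphere}
In this section, $P_0,\dots,P_m$ are pairwise anticommuting symmetric involutions of an arbitrary Euclidean space $\VV$. We define $M$ by \eqref{M} and $g_K$ by \eqref{cometric}, and prove the following statement.

\begin{proposition}\label{nonneg}
The metric $g_K$ on $M$ has $\sec\geq0$.
\end{proposition}

\subsection{Exponential Geodesics}
Let $U:=\VV\oplus\VV$, with symplectic form $\omega((x,q),(x',q'))=\la x,q'\ra-\la q,x'\ra$. We call $0\oplus\VV$ the \textbf{vertical} subspace. Let $\WW$ have an orthogonal basis $e_*,e_0,\dots,e_m,f_1,f_2$, where the $e$'s have square $1$ and the $f$'s have square $-1$. We identify $\mg:=\mathfrak{so}(\WW)$ with $\Lambda^2\WW$ via $(\alpha\wedge\beta)\gamma=\la\beta,\gamma\ra\alpha-\la\alpha,\gamma\ra\beta$. The invariant form
\[
B(\alpha\wedge\beta,\alpha'\wedge\beta'):=\la\alpha,\alpha'\ra\la\beta,\beta'\ra-\la\alpha,\beta'\ra\la\beta,\alpha'\ra
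\]
is nondegenerate, with exactly $2(m+2)$ negative directions.

We define linear maps $\mathsf c,\mathsf c'\colon\WW\to\mathrm{End}(U)$ by $\mathsf c(e_*)=\mathsf c'(e_*)=1$, by
\[
\mathsf c(e_i)(x,q)=(P_iq,-P_ix),\qquad\mathsf c(f_1)(x,q)=(q,x),\qquad\mathsf c(f_2)(x,q)=(x,-q),
\]
and by $\mathsf c'=-\mathsf c$ on $e_*^\perp$. The displayed operators anticommute pairwise, so that
\begin{equation}\label{cl}
\mathsf c'(\alpha)\mathsf c(\beta)+\mathsf c'(\beta)\mathsf c(\alpha)=2\la\alpha,\beta\ra
\end{equation}
holds, as well as the same identity with $\mathsf c$ and $\mathsf c'$ interchanged. Thus, $U\oplus U$ is a Clifford module of $\WW$, and $\mg$ acts on its first summand by the spin representation
\[
\alpha\wedge\beta\longmapsto\tfrac14\big(\mathsf c'(\alpha)\mathsf c(\beta)-\mathsf c'(\beta)\mathsf c(\alpha)\big).
\]
Since Clifford multiplication is equivariant, we have
\begin{equation}\label{ker}
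\exp(X)\ker\mathsf c(\alpha)=\ker\mathsf c(\exp(X)\alpha)\qquad\forall\:X\in\mg_\CC,\ \alpha\in\WW_\CC.
\end{equation}
The displayed operators and their commutators are infinitesimally symplectic. Hence, $X\in\mg$ acts as the Hamiltonian vector field of $h_X(y):=\frac12\omega(Xy,y)$. For $y=(x,q)$, these functions are
\begin{equation}\label{table}
\begin{aligned}
4h_{f_1\wedge f_2}&=|q|^2+|x|^2,&4h_{e_*\wedge f_1}&=|q|^2-|x|^2,&4h_{e_*\wedge f_2}&=2\la x,q\ra,\\
4h_{e_*\wedge e_i}&=\la P_iq,q\ra+\la P_ix,x\ra,\quad&4h_{e_i\wedge f_2}&=\la P_iq,q\ra-\la P_ix,x\ra,\quad&4h_{e_i\wedge f_1}&=-2\la P_ix,q\ra,\\
4h_{e_i\wedge e_j}&=2\la P_iP_jx,q\ra.
\end{aligned}
\end{equation}
The moment map $J\colon U\to\mg$ is defined by $B(J(y),X)=h_X(y)$. It is equivariant, and satisfies
\begin{equation}\label{moment}
B(\dd_yJ(\delta),X)=\omega(Xy,\delta)\qquad\text{and}\qquad\omega(Xy,Yy)=B([J(y),X],Y).
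\end{equation}
Consequently, the Hamiltonian vector field of $H:=\frac12B(J,J)$ is $y\mapsto J(y)y$, and $J$ is constant along it. Its integral curves are thus the exponential curves
\[
\varphi_z(y)=\exp(zJ(y))\,y.
\]
This formula defines a holomorphic flow on $U_\CC$ for all $z\in\CC$.

The null vector $o:=e_*+f_2$ has the vertical subspace as the kernel of $\mathsf c(o)$. The algebra $\mn:=o\wedge o^\perp\subseteq\mg$ is abelian, of dimension $m+2$. By \eqref{table}, its Hamiltonians are spanned by $|x|^2$ and the $\la P_ix,x\ra$. We observe the following:
\begin{itemize}
\item These Hamiltonians are conserved, so that $\varphi_t$ preserves $M\times\VV$ for real $t$.
\item For $x\in M$, the orbit of $(x,q)$ under $\exp(\mn)$ is obtained by adding the normal vectors of $M$ to $q$. The orbit space of $M\times\VV$ is thus $T^*M$, and $\omega$ restricts to the pullback of the canonical symplectic form.
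\item $H$ is invariant under $\exp(\mn)$. For $x\in M$ and $q\in T_xM$, we obtain from \eqref{table} that
\[
\textstyle8H=2|q|^2+\sum_{i<j}\la P_iP_jx,q\ra^2=2g_K^*(q,q).
\]
\end{itemize}
Therefore, $\varphi_t$ projects to the geodesic flow of $\hat g:=2g_K$. The Jacobi fields along the geodesic of $y\in M\times\VV$ are the first components of $\dd_y\varphi_t(\delta)$, for $\delta\in T_y(M\times\VV)$. In particular, they are entire $\VV_\CC$-valued functions of $t$.

\subsection{Elliptic Momenta}
\begin{definition}
An element $J\in\mg$ is said to be \textbf{elliptic} iff there is a $J$-invariant orthogonal splitting $\WW=\WW_-\oplus\WW_+$, with $\WW_-$ a negative definite plane, such that the eigenvalues $\pm\I\nu$ of $J|_{\WW_-}$ satisfy $\nu>\|J|_{\WW_+}\|$.
\end{definition}

\noindent
In this case, $\mathrm{ad}\,J$ is diagonalizable with imaginary eigenvalues. We write $X=\sum_\theta X_\theta$ with $[J,X_\theta]=\I\theta X_\theta$ for $X\in\mg_\CC$. The eigenspaces are mutually orthogonal for the Hermitian form $B(X,\overline Y)$. The next lemma is an instance of the theory of invariant cones \cite{Vinberg}; we prove it by the minimization method of \cite{KN}.

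\begin{lemma}\label{ell}
The element $J:=J(y)+\epsilon\,f_1\wedge f_2$ is elliptic for all $y\in U$ and $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $s,s'$ be orthonormal vectors in the span of the $e$'s. Then $\mathsf c'(s)\mathsf c(s')$ is an orthogonal operator on $U$, so that $|h_{s\wedge s'}|\leq\frac14|y|^2=h_{f_1\wedge f_2}$ holds. By equivariance, we have
\[
|B(J(y),gs\wedge gs')|\leq B(J(y),gf_1\wedge gf_2)\qquad\forall\:g\in\mathrm{SO}_0(\WW).
\]
Let $A$ and $D$ be the blocks of the first two columns of $g^{-1}$, taken in the order $f_1,f_2,e_*,e_0,\dots,e_m$. Then $A^TA=1+D^TD$ and $\det A>0$ hold, hence
\[
|B(f_1\wedge f_2,gs\wedge gs')|\leq\det(D^TD)^{1/2}<\det(1+D^TD)^{1/2}=B(f_1\wedge f_2,gf_1\wedge gf_2).
\]
Adding these inequalities, we see that $|B(J,gs\wedge gs')|<B(J,gf_1\wedge gf_2)$. We also see that the right side is a proper positive function of the negative definite plane spanned by $gf_1,gf_2$. Let $\WW_-$ be a minimizing plane, and $\WW_+$ its orthogonal complement. The first variation shows $B(J,\WW_+\wedge\WW_-)=0$, so that $J$ preserves the splitting. The strict inequality then reads $\|J|_{\WW_+}\|<\nu$.
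\end{proof}

\begin{lemma}\label{lag}
Let $y=(x,q)\in M\times\VV$ be such that $J:=J(y)$ is elliptic, and let $\tau>0$. Then, the Hermitian form $\Omega(\delta):=\I\,\omega(\delta,\overline\delta)$ is positive definite on $L_\tau:=\exp(-\I\tau J)(0\oplus\VV_\CC)$.
\end{lemma}
\begin{proof}
By \eqref{ker}, $L_\tau$ is the kernel of $\mathsf c(o_\tau)$ for $o_\tau:=\exp(-\I\tau J)o$. The two components of the null vector $o$ in $\WW_-\oplus\WW_+$ have the same length $r>0$, so that
\[
\la o_\tau,\overline{o_\tau}\ra=\la\exp(-2\I\tau J)o,o\ra\leq r^2\big(\cosh(2\tau\|J|_{\WW_+}\|)-\cosh(2\tau\nu)\big)<0.
\]
Then \eqref{cl} shows $L_\tau\cap\overline{L_\tau}=0$. Since $L_\tau$ is Lagrangian, $\Omega$ is nondegenerate on it, and its signature does not depend on $\tau>0$. For real vertical $\delta=(0,q')$, we obtain from \eqref{table} and $x\in M$ that
\[
\omega(J\delta,\delta)=2B(J(y),J(\delta))=\tfrac12|q'|^2.
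\]
Hence, $\Omega(\exp(-\I\tau J)\delta)=\tau|\delta|^2+O(\tau^2)|\delta|^2$ holds for each complex vertical $\delta$. The form is thus positive for small $\tau$.
\end{proof}

\subsection{A Convexity Inequality}
\begin{lemma}\label{convex}
Let $J$ be elliptic, and let $w\colon\RR\to\RR$ be smooth, even and convex. Then
\[
\textstyle\sum_\theta w(\theta)\,B(A_\theta,\overline{A_\theta})\leq0\qquad\forall\:A\in\mn_\CC.
\]
\end{lemma}
\begin{proof}
Since $w$ is even, the operator $A\mapsto\sum_\theta w(\theta)A_\theta$ is real and $B$-symmetric. We thus can assume that $A$ is real. Rescaling $J$, $w$ and $o$, we can also assume that $\nu=1$, and that $o=t+s$ for unit vectors $t\in\WW_-$ and $s\in\WW_+$. Set $t':=Jt$ and $t_+:=(t-\I t')/\sqrt2$, so that $Jt_+=\I t_+$. Then $A=o\wedge(at'+v)$ holds for some $a\in\RR$ and some $v\in\WW_+$ with $v\perp s$. Hence,
\[
A=a\,t\wedge t'+s\wedge v+\sqrt2\,\mathrm{Re}\big(t_+\wedge(v-\I as)\big).
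\]
The form $B$ is positive on $\Lambda^2\WW_-\oplus\Lambda^2\WW_+$ and negative on $\WW_-\wedge\WW_+$. Let $\mathsf m$ and $\mathsf n$ be the spectral measures of $s\wedge v$ and of $v-\I as$ for $-\I J$, acting on the complexifications of $\Lambda^2\WW_+$ and $\WW_+$. The claim then reads
\[
\textstyle a^2w(0)+\int w(\theta)\,\dd\mathsf m(\theta)\leq\int w(1+\theta)\,\dd\mathsf n(\theta).
\]
Both sides have total mass $a^2+|v|^2$. The claim is clear for $v=0$, so that we can assume $|v|=1$. Let
\[
\alpha(r):=\mathsf m\{|\theta|>r\}\qquad\text{and}\qquad\beta(r):=\mathsf n\{1+\theta>r\}.
\]
Both vanish for $r\geq2$, and we have to show that $\int_0^2w'(r)(\beta-\alpha)(r)\,\dd r\geq0$. Since $w'$ is nonnegative and increasing on $[0,2]$, it suffices to prove
\begin{equation}\label{layers}
(\beta-\alpha)(1+\varrho)\geq0\qquad\text{and}\qquad(\beta-\alpha)(1+\varrho)+(\beta-\alpha)(1-\varrho)\geq0
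\end{equation}
for each $\varrho\in(0,1)$ such that $\I\varrho$ is not an eigenvalue of $J|_{\WW_+}$.

Let $\WW_1\subseteq\WW_+$ be the real subspace that belongs to the eigenvalues $\I\theta$ with $|\theta|>\varrho$. Let $I$ be the complex structure on $\WW_1$ that equals $\I$ on the eigenspaces with $\theta>\varrho$. We denote the projections of $s,v$ to $\WW_1$ by $s_1,v_1$, and set $b:=\la Is_1,v_1\ra$ and $d:=|s_1\wedge v_1|^2$.
\begin{itemize}
\item[$\triangleright$] We have $\la Is_1\wedge Iv_1,s_1\wedge v_1\ra=b^2$. Hence, the $(1,1)$-part of $s_1\wedge v_1$ has squared norm $(d+b^2)/2$, and its complement has squared norm $(d-b^2)/2$.
\item[$\triangleright$] The frequencies on $\Lambda^2\WW_+$ are sums $\theta+\theta'$ with $|\theta|,|\theta'|<1$. If $|\theta+\theta'|>1+\varrho$, then both summands exceed $\varrho$ in modulus and have the same sign. If $\theta>\varrho$ and $\theta'<-\varrho$, then $|\theta+\theta'|<1-\varrho$. Therefore,
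\[
\alpha(1+\varrho)\leq(d-b^2)/2\qquad\text{and}\qquad\alpha(1-\varrho)\leq1-(d+b^2)/2.
\]
\item[$\triangleright$] The projections of $v-\I as$ to the $\pm\I$-eigenspaces of $I$ have squared norms $k\mp ab$, for $k:=(|v_1|^2+a^2|s_1|^2)/2$. Therefore,
\[
\beta(1+\varrho)=k-ab\qquad\text{and}\qquad\beta(1-\varrho)=1+a^2-k-ab.
\]
\end{itemize}
The second expression in \eqref{layers} is thus at least $(1+a^2-2ab)-(1-b^2)=(a-b)^2$. The first one is clearly nonnegative if $s_1=0$. Otherwise, we use $d\leq|s_1|^2|v_1|^2$ and $a^2|s_1|^2-2ab\geq-b^2/|s_1|^2$, to obtain
\[
2(\beta-\alpha)(1+\varrho)\geq\big(1-|s_1|^2\big)\big(|v_1|^2-b^2/|s_1|^2\big)\geq0.\qedhere
\]
\end{proof}

\subsection{Complex Times}
\begin{proposition}\label{positive}
Let $y\in M\times\VV$ be such that $J:=J(y)$ is elliptic, and let $\mathrm{Im}\,z>0$. If $\delta\in T_y(M\times\VV)_\CC$ is such that $\dd_y\varphi_z(\delta)$ is vertical, then $\Omega(\delta)\geq0$.
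\end{proposition}
\begin{proof}
The flow at real times preserves $M\times\VV$, $J$ and $\Omega$. We thus can assume that $z=\I\tau$ with $\tau>0$. Let $\mathcal D$ denote the space of all $\delta$ as in the statement. For $\delta\in\mathcal D$ and $\zeta:=\dd_yJ(\delta)$, we have
\[
\dd_y\varphi_z(\delta)=\exp(zJ)\,\lambda\qquad\text{with}\qquad\lambda:=\delta+\Xi y,\qquad\Xi:=\int_0^z\mathrm e^{-s\,\mathrm{ad}J}\zeta\,\dd s=\sum_\theta\I\,\frac{\mathrm e^{\tau\theta}-1}\theta\,\zeta_\theta.
\]
Here and below, quotients are extended continuously to $\theta=0$. By definition, $\lambda\in L_\tau$. Since $\varphi_z$ is biholomorphic, $\lambda=0$ holds only for $\delta=0$. From \eqref{moment}, we obtain
\[
\omega(\lambda,\overline\lambda)=\omega(\delta,\overline\delta)+B(\overline\zeta,\Xi)-B(\zeta,\overline\Xi)+B([J,\Xi],\overline\Xi).
\]
Inserting the formula for $\Xi$ yields
\begin{equation}\label{split}
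\Omega(\delta)=\Omega(\lambda)+\Theta(\zeta)\qquad\text{for}\qquad\Theta(\zeta):=\sum_\theta\psi(\theta)\,B(\zeta_\theta,\overline{\zeta_\theta}),\qquad\psi(\theta):=\frac{\mathrm e^{2\tau\theta}-1}\theta.
\end{equation}
Since $\psi>0$, the Hermitian form $\Theta$ on $\mg_\CC$ is nondegenerate with exactly $2(m+2)$ negative directions. Hence, each subspace on which $\Theta\leq0$ holds has dimension at most $2(m+2)$.

Assume now that $\Omega(\delta)<0$ holds for some $\delta\in\mathcal D$. We construct such a subspace of dimension $2(m+2)+1$:
\begin{itemize}
\item[$\triangleright$] Let $\mathfrak a:=\{\sum_\theta A_\theta/\psi(\theta)\:|\:A\in\mn_\CC\}$. This space has dimension $m+2$, and is $\Theta$-orthogonal to the $B$-orthogonal complement $\mn_\CC^\perp$ of $\mn_\CC$. We have
\[
1/\psi(\theta)=\tfrac12\theta\coth(\tau\theta)-\tfrac12\theta\qquad\text{and}\qquad\textstyle\sum_\theta\theta\,B(A_\theta,\overline{A_\theta})=-\I B(J,[A,\overline A])=0,
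\]
because $\mn$ is abelian. Since $\theta\coth(\tau\theta)$ is even and convex, Lemma \ref{convex} shows that $\Theta\leq0$ holds on $\mathfrak a$.

\item[$\triangleright$] The space $\mn_\CC y$ has dimension $m+2$. It is contained in $\mathcal D$, because $\dd_y\varphi_z(Ay)=A\varphi_z(y)$ is vertical for $A\in\mn_\CC$. The Hamiltonians of $\mn$ are constant on $M\times\VV$. By \eqref{moment}, $\mn_\CC y$ is thus $\omega$-orthogonal to $\mathcal D$, and $\dd_yJ(\mathcal D)\subseteq\mn_\CC^\perp$ holds.

\item[$\triangleright$] Consequently, $\mathcal D':=\mn_\CC y+\CC\delta$ has dimension $m+3$, and $\Omega\leq0$ holds on $\mathcal D'$. Then \eqref{split} and Lemma \ref{lag} show that $\Theta(\dd_yJ(\delta'))<0$ holds for each $0\neq\delta'\in\mathcal D'$. Hence, $\mathfrak b:=\dd_yJ(\mathcal D')\subseteq\mn_\CC^\perp$ has dimension $m+3$, and $\Theta$ is negative definite on $\mathfrak b$.
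\end{itemize}
Since $\mathfrak a$ and $\mathfrak b$ are $\Theta$-orthogonal, their sum is direct, and $\Theta\leq0$ holds on it. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonneg}]
Let $x\in M$ and $q\in T_xM$, and let $\gamma$ be the $\hat g$-geodesic of $y=(x,q)$. We have to show that the Jacobi operator $\mathcal R:=R(\cdot,\dot\gamma(0))\dot\gamma(0)$ is nonnegative.

Assume first that $J(y)$ is elliptic. For $b\in T_xM$, let $\mathsf C(t)b$ and $\mathsf S(t)b$ be the Jacobi fields with initial data $(b,0)$ and $(0,b)$. We view $\mathsf C$ and $\mathsf S$ as entire functions with values in $\mathrm{Hom}(T_xM,\VV)_\CC$. Then $\mathsf f:=(\mathsf C^T\mathsf C)^{-1}\mathsf C^T\mathsf S$ is meromorphic on $\CC$ and holomorphic near $0$. The identity $\mathsf C\mathsf f=\mathsf S$ holds for small real $t$, hence everywhere. The Jacobi equation in a parallel frame gives
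\[
\mathsf f(t)=t+\tfrac13\mathcal Rt^3+O(t^4).
\]
Fix a real $b$, and set $\phi(z):=\hat g(\mathsf f(z)b,b)$. If $z$ is not a pole of $\mathsf f$, then the complex Jacobi field with initial data $(-\mathsf f(z)b,b)$ vanishes at $z$. Its value under $\Omega$ is $2\,\mathrm{Im}\,\phi(z)$. Proposition \ref{positive} thus shows that $\mathrm{Im}\,\phi\geq0$ holds on the upper half-plane, which also excludes poles of $\phi$ there. So $\phi$ is a Pick function that is holomorphic and real on an interval around $0$. By the Nevanlinna representation \cite[Ch.\ II]{Donoghue}, we have
\[
\phi(z)=\alpha+\beta z+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\,\dd\mathsf m(t)
\]
for a positive measure $\mathsf m$ that vanishes near $0$. Hence, $2\hat g(\mathcal Rb,b)=\phi'''(0)=6\int t^{-4}\,\dd\mathsf m(t)\geq0$.

For general $y$, we let the $P_i$ act diagonally on $\VV\oplus\VV\oplus\VV$, and denote the corresponding manifold \eqref{M} by $M'$. Then $M$ is the fixed point set of the isometry $\mathrm{diag}(1,-1,-1)$ of $M'$. It is therefore totally geodesic, and its induced metric is $g_K$. Let
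\[
x_\epsilon:=(x\cos\epsilon,\,x\sin\epsilon,\,0)\in M'\qquad\text{and}\qquad q_\epsilon:=(q,\,0,\,x\sin\epsilon)\in T_{x_\epsilon}M'.
\]
By \eqref{table}, we have $J(x_\epsilon,q_\epsilon)=J(x\cos\epsilon,q)+\sin^2\!\epsilon\cdot f_1\wedge f_2$. For $0<\epsilon<\pi$, this element is elliptic by Lemma \ref{ell}, so that the Jacobi operator of $(x_\epsilon,q_\epsilon)$ is nonnegative. The claim follows for $\epsilon\to0$.
\end{proof}

\section{The Results}\label{syn}
\subsection{Bundles over Spheres}
\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{ident} and Proposition \ref{nonneg}, the Cheeger deformation of the connection metric of $S(\eta)$ along the group $K$ from Sect.\ \ref{cliff} has $\sec\geq0$. The round sphere has $\sec>0$, so that Theorem \ref{transfer} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The case $n=1$ is trivial, so let $l:=n+1\geq3$ and $m:=k+1$. By the theorems of Hurwitz--Radon and Adams \cite{Adams}, the existence of $k$ independent vector fields on $S^{l-1}$ implies the existence of a Hurwitz--Radon family $E_1,\dots,E_m$ on $\RR^l$. Theorem \ref{A} thus proves the first statement.

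Let now $k\geq4$ and $l>16$. Then $8$ divides $l$, so that $l\geq24$. Assume that $\eta\cong G\times_H\RR^{l-m}$ holds for a compact connected Lie group $G$ with $G/H=S^{l-1}$. By the classification of transitive actions on spheres \cite[7.13]{Besse}, a finite cover of $G$ contains a transitive subgroup $\Spin(l)$, $\mathrm{SU}(l/2)$ or $\mathrm{Sp}(l/4)$. The bundle is homogeneous for this subgroup as well. The isotropy groups are $\Spin(l-1)$, $\mathrm{SU}(l/2-1)$ and $\mathrm{Sp}(l/4-1)$, respectively. None of them has a nontrivial real representation of dimension less than $l-4$. Since $\eta$ has rank $l-m<l-4$, it must be trivial. Then $S^{l-1}$ is parallelizable, which contradicts \cite{BM}.
\end{proof}

\subsection{Extension: Projective Spaces}
The metric in Theorem \ref{A} is $K$-invariant. For $m\geq2$, the operator $E_1^TE_2$ is a complex structure on $\RR^l$. For $m\geq3$, the operators $E_1^TE_2$, $E_2^TE_3$, $E_1^TE_3$ define a quaternionic structure. The corresponding subgroups $\mathrm U(1)$ and $\mathrm{Sp}(1)$ of $K$ thus act freely on $S^{l-1}$, and O'Neill's formula gives the following statement.

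\begin{corollary}
The vector bundles $\eta/\mathrm U(1)\to\CC P^{l/2-1}$ for $m\geq2$, and $\eta/\mathrm{Sp}(1)\to\mathbb HP^{l/4-1}$ for $m\geq3$, admit complete metrics with $\sec\geq0$.
\end{corollary}

\appendix
\section{Appendix to Sect.\ \ref{prelim}}
\subsection{}\label{app1}
\begin{proof}[Proof of Lemma \ref{mueter}]
The fibres of $N\times K\to N$ are the orbits of the diagonal left action, whose Killing fields we denote by $\hat Z$. At $(n,1)$, we have $\hat Z=(Z^*,Z)$, and the horizontal vectors are the $\hat a=(a,-\mu a)$. The curvature of $N\times K$ on $\hat a,\hat b$ is $\kappa(a,b)+\frac14|[\mu a,\mu b]|^2$. For horizontal extensions, we have $\la[\hat a,\hat b],\hat Z\ra=-\dd\hat Z^\flat(\hat a,\hat b)$. O'Neill's term thus equals
\[
\tfrac34\big|[\hat a,\hat b]^{\mathrm{vert}}\big|^2=3\max_Z\big(\dd\hat Z^\flat(\hat a,\hat b)-|\hat Z|^2\big).
\]
The Maurer--Cartan equation gives $\dd\hat Z^\flat(\hat a,\hat b)=\dd Z^\flat(a,b)+\la Z,[\mu a,\mu b]\ra$. Hence, $F^N(a,b)$ is the unnormalized $g_K$-curvature of the projections of $\hat a$ and $\hat b$, from which both claims are clear.
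\end{proof}

\subsection{}\label{app2}
\begin{proof}[Proof of Lemma \ref{formula}]
We follow the computation of \cite{Kowalski} for tangent bundles. On horizontal and vertical lifts, the Levi-Civita connection of $\xi$ is
\[
\bar\nabla_XY=\big(\nabla_XY,-\tfrac12R(X,Y)p\big),\quad\bar\nabla_XV=\big(\tfrac12S_VX,\nabla_XV\big),\quad\bar\nabla_VX=\big(\tfrac12S_VX,0\big),\quad\bar\nabla_VW=0.
\]
The gradient of $\frac12|p|^2$ is $(0,p)$, and $S_p=0$ holds. This gives the formula for the Hessian. The fibres are flat and totally geodesic. The remaining curvature components are
\begin{align*}
\bar\kappa(X,Y)&=\kappa_\Sigma(X,Y)-\tfrac34|R(X,Y)p|^2,\\
\la\bar R(X,Y)X',V\ra&=\tfrac12\la(\nabla_{X'}R)(X,Y)p,V\ra,\\
\la\bar R(V,W)X,Y\ra&=\la R(X,Y)V,W\ra+\tfrac14\la[S_V,S_W]X,Y\ra,\\
\la\bar R(X,V)W,Y\ra&=-\tfrac12\la R(X,Y)V,W\ra-\tfrac14\la S_VS_WX,Y\ra.
\end{align*}
Expanding $\bar\kappa(a,b)$ multilinearly, we obtain
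\[
\bar\kappa(a,b)+\tfrac14\big|[\mu a,\mu b]\big|^2=\Phi_0-\tfrac34|R(X,Y)p|^2+3\la R(X,Y)W,V\ra.
\]
Next, $Z^\flat$ is the sum of the pullback of $Z_\Sigma^\flat$ and of $\la Z^\nabla p,Dp\ra$. Here $Dp$ is the $\xi$-valued one-form $(X,V)\mapsto V$, whose exterior covariant derivative is $Rp$. Therefore,
\[
\dd Z^\flat(a,b)+\la Z,[\mu a,\mu b]\ra=\ell(Z)+2\la Z^\nabla V,W\ra+\la Z^\nabla p,R(X,Y)p\ra.
\]
For $T_Z:=\frac12R(X,Y)-Z^\nabla$, these identities and $|Z^*|^2=|Z_\Sigma|^2+|Z^\nabla p|^2$ show that
\[
F=\max_Z\big(\Phi(Z)-3|T_Zp|^2+6\la T_ZW,V\ra\big).
\]
Finally, $\Phi(Z_0+Z)=Q-3|Z_\Sigma|^2-3|Z|^2$ and $T_{Z_0+Z}=T-Z^\nabla$ hold, which yields \eqref{F}.
\end{proof}

\subsection{}\label{app3}
\begin{proof}[Proof of Lemma \ref{ident}]
Let $x=(u,v)\in M$, and let $a\in T_xM$ have the components $(X,V)$ for the connection. Differentiating $\la v,E_ju\ra=0$, we see that $a=(X,V-\sum_j\beta_jE_ju)$ holds in $\VV$, with $\beta_j:=\la E_jX,v\ra$. Its Euclidean square is thus $g(a,a)+\sum_j\beta_j^2$. The vectors
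\[
n_j:=P_0P_jx/\sqrt2=(E_j^Tv,-E_ju)/\sqrt2\qquad(1\leq j\leq m)
\]
are orthonormal and tangent to $M$, with $\la a,n_j\ra=\sqrt2\,\beta_j$. Hence, $g$ is half the Euclidean metric on their span, and equals it on the orthogonal complement. This means that $g^*(q,q)=|q|^2+\sum_j\la n_j,q\ra^2$, so that the claim follows from \eqref{dual}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams} J.~F.~Adams: \emph{Vector fields on spheres.} Ann.\ of Math.\ \textbf{75} (1962), 603--632.
\bibitem{Aguilar} R.~M.~Aguilar: \emph{Symplectic reduction and the homogeneous complex Monge--Amp\`ere equation.} Ann.\ Global Anal.\ Geom.\ \textbf{19} (2001), 327--353.
\bibitem{BK} I.~Belegradek, V.~Kapovitch: \emph{Topological obstructions to nonnegative curvature.} Math.\ Ann.\ \textbf{320} (2001), 167--190.
\bibitem{Besse} A.~L.~Besse: \emph{Einstein Manifolds.} Springer, 1987.
\bibitem{BM} R.~Bott, J.~Milnor: \emph{On the parallelizability of the spheres.} Bull.\ Amer.\ Math.\ Soc.\ \textbf{64} (1958), 87--89.
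\bibitem{Cheeger} J.~Cheeger: \emph{Some examples of manifolds of nonnegative curvature.} J.\ Differential Geom.\ \textbf{8} (1973), 623--628.
\bibitem{CG} J.~Cheeger, D.~Gromoll: \emph{On the structure of complete manifolds of nonnegative curvature.} Ann.\ of Math.\ \textbf{96} (1972), 413--443.
\bibitem{Clerc} J.-L.~Clerc: \emph{Repr\'esentations d'une alg\`ebre de Jordan, polyn\^omes invariants et harmoniques de Stiefel.} J.\ Reine Angew.\ Math.\ \textbf{423} (1992), 47--71.
\bibitem{Donoghue} W.~F.~Donoghue: \emph{Monotone Matrix Functions and Analytic Continuation.} Springer, 1974.
\bibitem{FKM} D.~Ferus, H.~Karcher, H.-F.~M\"unzner: \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen.} Math.\ Z.\ \textbf{177} (1981), 479--502.
\bibitem{GAZ} D.~Gonz\'alez-\'Alvaro, M.~Zibrowius: \emph{The stable converse soul question for positively curved homogeneous spaces.} J.\ Differential Geom.\ \textbf{119} (2021), 261--307.
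\bibitem{GZ} K.~Grove, W.~Ziller: \emph{Curvature and symmetry of Milnor spheres.} Ann.\ of Math.\ \textbf{152} (2000), 331--367.
\bibitem{GW} L.~Guijarro, G.~Walschap: \emph{The metric projection onto the soul.} Trans.\ Amer.\ Math.\ Soc.\ \textbf{352} (2000), 55--69.
\bibitem{KN} G.~Kempf, L.~Ness: \emph{The length of vectors in representation spaces.} Lecture Notes in Math.\ \textbf{732}, Springer, 1979, 233--243.
\bibitem{Kowalski} O.~Kowalski: \emph{Curvature of the induced Riemannian metric on the tangent bundle of a Riemannian manifold.} J.\ Reine Angew.\ Math.\ \textbf{250} (1971), 124--129.
\bibitem{LS} L.~Lempert, R.~Sz\H{o}ke: \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds.} Math.\ Ann.\ \textbf{290} (1991), 689--712.
\bibitem{Mueter} M.~M\"uter: \emph{Kr\"ummungserh\"ohende Deformationen mittels Gruppenaktionen.} Dissertation, M\"unster, 1987.
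\bibitem{OW} M.~\"Ozaydin, G.~Walschap: \emph{Vector bundles with no soul.} Proc.\ Amer.\ Math.\ Soc.\ \textbf{120} (1994), 565--567.
\bibitem{PT} U.~Pinkall, G.~Thorbergsson: \emph{Deformations of Dupin hypersurfaces.} Proc.\ Amer.\ Math.\ Soc.\ \textbf{107} (1989), 1037--1043.
\bibitem{QTY} C.~Qian, Z.~Tang, W.~Yan: \emph{Topology and curvature of isoparametric families in spheres.} Commun.\ Math.\ Stat.\ \textbf{11} (2023).
\bibitem{Rigas} A.~Rigas: \emph{Geodesic spheres as generators of the homotopy groups of $O$, $BO$.} J.\ Differential Geom.\ \textbf{13} (1978), 527--545.
\bibitem{Shen} W.~Shen: \emph{Nonnegative curvature on vector bundles over $\CC P^3$ and its blow-up.} arXiv:2609.06659.
\bibitem{SW} M.~Strake, G.~Walschap: \emph{Connection metrics of nonnegative curvature on vector bundles.} Manuscripta Math.\ \textbf{66} (1990), 309--318.
\bibitem{Tapp} K.~Tapp: \emph{Conditions for nonnegative curvature on vector bundles and sphere bundles.} Duke Math.\ J.\ \textbf{116} (2003), 77--101.
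\bibitem{Vinberg} E.~B.~Vinberg: \emph{Invariant convex cones and orderings in Lie groups.} Funct.\ Anal.\ Appl.\ \textbf{14} (1980), 1--10.
\end{thebibliography}
\end{document}
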